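\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\Plog}{\mathcal{P}_0^{\log}}
\newcommand{\wL}{{w\text{-}L}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\dive}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
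\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Weak Lebesgue estimates with measure data]{Global weak Lebesgue estimates for the $\px$-Laplace equation under optimal continuity of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the $\px$-Laplace equation with measure data lie in the borderline weak Lebesgue spaces up to the boundary of an arbitrary bounded open set, in the whole range $1<p^-\le p^+<\infty$. The exponent is assumed to be $\log$-H\"older continuous, with vanishing constant at the points where it exceeds the dimension. Examples show that neither modulus of continuity can be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rn$, $n\ge2$, be a bounded open set and let $\mu$ be a finite signed measure. This paper is concerned with the integrability of solutions to
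\begin{equation}\label{eq:problem}
\begin{cases}
-\dive(|\nabla u|^{p(x)-2}\nabla u)=\mu&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We work with solutions obtained as limits of approximations (SOLAs). In view of the fundamental solution, the best conclusions one can hope for are
\begin{equation}\label{eq:grad}
|\nabla u|\in\wL^{\frac{n(\px-1)}{n-1}}(\Omega)
\end{equation}
and, when $\sup_\Omega p<n$,
\begin{equation}\label{eq:sol}
u\in\wL^{\frac{n(\px-1)}{n-\px}}(\Omega),
\end{equation}
where $\wL^\qx$ is the weak Lebesgue space with variable exponent.

For constant $p<n$ these inclusions are due to B\'enilan et al.\ \cite{BBGGPV}. The case $p=n$ was treated in \cite{DHM,KSZ}, with a condition on the domain for the global estimate. For variable exponents, Sanch\'on and Urbano \cite{SU} and B\"ogelein and Habermann \cite{BogH} obtained the inclusions with an arbitrarily small loss in the exponent, and the borderline case was raised as a problem in \cite[Remark~3.3]{SU}. Almeida, Harjulehto, H\"ast\"o and Lukkari \cite{AHHL} removed the loss by means of Wolff potentials. Their main theorem gives \eqref{eq:grad} and \eqref{eq:sol} locally, for H\"older continuous exponents with $p^-\ge2$; for \eqref{eq:sol} they need only $\log$-H\"older continuity. The potential estimates were developed further in \cite{BarH}. Global gradient estimates in terms of the fractional maximal function of $\mu$ were then proved by Byun, Ok and Park \cite{BOP} and by Bui and Duong \cite{BD}. These require $p^->2-\frac1n$, a small $\log$-H\"older constant on small scales, and a Reifenberg flat domain.

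Our first result has no restriction on the domain and covers all exponents between $1$ and $\infty$. We say that $p$ is \emph{vanishing $\log$-H\"older continuous at $x_0$} if
\begin{equation}\label{eq:vanishing}
\limsup_{x,y\to x_0,\ x\ne y}|p(x)-p(y)|\log\frac1{|x-y|}=0.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Omega$ be any bounded open set, and let $p$ be $\log$-H\"older continuous in $\Rn$ with $1<p^-\le p^+<\infty$. Suppose that \eqref{eq:vanishing} holds at those points $x_0\in\overline\Omega$, if any, where $p(x_0)>n$. Then every SOLA to \eqref{eq:problem} satisfies \eqref{eq:grad}. If $\sup_\Omega p<n$, it also satisfies \eqref{eq:sol}.
\end{theorem}

In particular, $\log$-H\"older continuity alone suffices when $p\le n$. In this range the result holds also for equations with measurable coefficients (Theorem~\ref{thm:global}). A local version for data in $L^{r(\cdot)}$ is given in Theorem~\ref{thm:local}.

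One would like to drop \eqref{eq:vanishing} altogether, but this is impossible. In fact, Theorem~\ref{thm:main} identifies exactly the admissible moduli of continuity. By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We write $p\in C^\omega$ if $|p(x)-p(y)|\le c\,\omega(|x-y|)$ for some $c$, and we set
\[
L_\omega:=\limsup_{t\to0}\,\omega(t)\log\tfrac1t.
\]

\begin{theorem}\label{thm:moduli}
Let $\Omega$ be a non-empty bounded open set, $\omega$ a modulus, and $1<a<b<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $p\in C^\omega$ with values in $[a,b]$ and every $\mu$, all SOLAs to \eqref{eq:problem} satisfy \eqref{eq:grad}.
\item[(b)] Either $b\le n$ and $L_\omega<\infty$, or $b>n$ and $L_\omega=0$.
\end{itemize}
If $b<n$, the same equivalence holds with \eqref{eq:sol} in place of \eqref{eq:grad}. When {\rm(b)} fails, there are counterexamples in which $\mu\in L^1(\Omega)$ and $u$ has compact support.
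\end{theorem}

Like the example of Pick and R\r{u}\v{z}i\v{c}ka \cite{PR} for the maximal operator, this is a statement about moduli. We do not characterize the individual exponents for which \eqref{eq:grad} holds; see \cite{ABD} for regularity results under conditions of a different type.

The proof of Theorem~\ref{thm:main} does not use potentials. We work with the flux $|\nabla u|^{p(x)-2}\nabla u$, which is integrable for every $p>1$. In Section~\ref{sect:trunc} we iterate the truncation estimates of \cite{BBGGPV} to show that the flux is close to a function of finite energy wherever the measure is small. This takes the place of the comparison estimates in which the bound $p>2-\frac1n$ usually arises. In Section~\ref{sect:flux} we deduce a level set inequality in the manner of Caffarelli and Peral \cite{CP} and Mingione \cite{Min}. It improves itself as in Gehring's lemma, which allows $p$ to reach $n$; a related idea was used for $p\equiv n$ in \cite{KSZ}. The passage to variable exponent weak spaces is prepared in Section~\ref{sect:weak}. The boundary is dealt with in Section~\ref{sect:global}, by showing that the zero extension of $u$ again solves an equation with a finite measure. Finally, Section~\ref{sect:examples} contains the examples needed for Theorem~\ref{thm:moduli}.

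\section{Notation}

The notation $A\lesssim B$ means that $A\le cB$, where $c$ depends only on the parameters of the statement at hand. Cubes have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $aQ$ is the concentric open cube with side length $a\ell(Q)$. The family of half-open dyadic subcubes of $Q_0$ is $\D(Q_0)$. If $\widehat Q$ is the dyadic parent of $Q$, then $5Q\subset3\widehat Q$. A number $c$ is a \emph{median} of $v$ on $Q$ if each of the sets $\{v\le c\}$ and $\{v\ge c\}$ covers at least half of $Q$. We write $\M$ for the Hardy--Littlewood maximal operator, $t':=t/(t-1)$ for the conjugate exponent, and $T_kv:=\max\{-k,\min\{v,k\}\}$.

The supremum and infimum of an exponent $q$ over a set $A$ are $q_A^+$ and $q_A^-$, and $A$ is omitted when it is $\Rn$. The class $\Plog$ consists of the functions $q$ on $\Rn$ with $0<q^-\le q^+<\infty$ that are \emph{$\log$-H\"older continuous}:
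\[
|q(x)-q(y)|\le\frac{c_{\log}(q)}{\log(e+1/|x-y|)}.
\]
No condition at infinity is needed. An exponent with these properties on a bounded set can be extended to $\Rn$ \cite[Proposition~4.1.7]{DHHR}. If $q\in\Plog$ and $N>0$, then
\begin{equation}\label{eq:log}
\lambda^{q(x)}\lesssim\lambda^{q(y)}\quad\text{whenever }x,y\in5Q,\ \ell(Q)\le1\text{ and }1\le\lambda\lesssim\ell(Q)^{-N}.
\end{equation}
For the spaces $L^\px$, $W^{1,\px}$ and $W_0^{1,\px}$ we refer to \cite{DHHR}. The last one is the closure of $C_0^\infty$. Except in Section~\ref{sect:examples}, \emph{we always assume that $p\in\Plog$ and $p^->1$}. Then the mollifications of a compactly supported function in $W^{1,\px}$ converge to it in norm \cite[Section~4.6]{DHHR}.

Let $K\ge1$, and let $\A:\Omega\times\Rn\to\Rn$ be a Carath\'eodory function with
\begin{equation}\label{eq:A}
\A(x,\xi)\cdot\xi\ge K^{-1}|\xi|^{p(x)}\quad\text{and}\quad|\A(x,\xi)|\le K|\xi|^{p(x)-1}.
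\end{equation}
Problem \eqref{eq:problem} corresponds to $\A(x,\xi)=|\xi|^{p(x)-2}\xi$. If $u$ is finite a.e.\ and $T_ku\in W^{1,1}_\loc$ for all $k>0$, then $\nabla u$ is defined as $\nabla T_ku$ on $\{|u|<k\}$. Such a function is a \emph{SOLA} to the Dirichlet problem for $-\dive\A(x,\nabla u)=\mu$ if there are $f_j\in L^\infty(\Omega)$ and weak solutions $u_j\in W_0^{1,\px}(\Omega)$ of $-\dive\A(x,\nabla u_j)=f_j$ such that
\[
\sup_j\|f_j\|_1<\infty,\qquad f_j\to\mu\text{ as distributions},\qquad (u_j,\nabla u_j)\to(u,\nabla u)\text{ a.e.}
\]
See \cite{BogH,SU} for the construction of solutions by approximation.

\section{Majorants in weak Lebesgue spaces}\label{sect:weak}

Let $S$ be a bounded measurable set. A function $g$ belongs to $\wL^\qx(S)$ if
\[
\sup_{\lambda>0}\int_{S\cap\{|g|>\lambda\}}\lambda^{q(x)}\,dx<\infty.
\]
Clearly $\wL^\qx(S)\subset L^t(S)$ for $t<q_S^-$. As observed in \cite[Section~3]{AHHL}, these spaces do not behave well under variable powers. We therefore keep track of all powers at once.

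\begin{definition}
A measurable function $H:S\to[0,\infty]$ is a \emph{weak majorant} on $S$ if
\[
[H]_{\rho,S}:=\sup_{\lambda>0}\int_{S\cap\{H>\lambda^{\rho(\cdot)}\}}\lambda^{\rho(x)}\,dx<\infty\quad\text{for every }\rho\in\Plog.
\]
\end{definition}

\begin{lemma}\label{lem:majorant}
Let $q,\theta,\rho\in\Plog$.
\begin{itemize}
\item[(a)] If $H$ is a weak majorant and $|g|^\qx\lesssim H$, then $|g|^{\theta(\cdot)}\in\wL^{\qx/\theta(\cdot)}(S)$. In particular, $g\in\wL^\qx(S)$.
\item[(b)] $[\max\{H_1,H_2\}]_{\rho,S}\le[H_1]_{\rho,S}+[H_2]_{\rho,S}$.
\item[(c)] $[\liminf_jH_j]_{\rho,S}\le\liminf_j[H_j]_{\rho,S}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $\{|g|^\theta>\lambda\}\subset\{H>(c\lambda)^{q/\theta}\}$ for some $c>0$. Part (b) is clear, and (c) follows from Fatou's lemma.
\end{proof}

The next criterion reduces matters to constant exponent estimates on small cubes and at high levels.

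\begin{proposition}\label{prop:criterion}
Let $\ell(Q_0)\le1$, $s\in\Plog$ and $N>0$, and let $\nu$ be a finite measure on $3Q_0$. Suppose that $G\ge0$ satisfies
\[
\lambda^{s^-_{3P}}\,|P\cap\{G>\lambda\}|\le\nu(3P)\quad\text{for all }P\in\D(Q_0)\text{ and }\lambda\ge\ell(P)^{-N}.
\]
Then $[G^{s(\cdot)}]_{\rho,Q_0}\lesssim1+\nu(3Q_0)$ for every $\rho\in\Plog$.
\end{proposition}

\begin{proof}
Set $\theta:=\rho/s$ and $\beta:=\theta^-/N$. If $\lambda^{-\beta}\ge\ell(Q_0)$, then $\lambda\lesssim1$ and $\int_{Q_0}\lambda^{\rho(x)}\,dx\lesssim1$. Otherwise we divide $Q_0$ into dyadic cubes $P$ of equal side length $\ell\in[\lambda^{-\beta},2\lambda^{-\beta})$. Then $\lambda_P:=\lambda^{\theta_P^-}\ge\ell^{-N}$, and \eqref{eq:log} gives $\lambda^{\rho(x)}\lesssim\lambda_P^{s^-_{3P}}$ in $P$. Hence
\[
\int_{Q_0\cap\{G^{s}>\lambda^{\rho}\}}\lambda^{\rho(x)}\,dx
\lesssim\sum_P\lambda_P^{s^-_{3P}}\,|P\cap\{G>\lambda_P\}|
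\le\sum_P\nu(3P)\le3^n\nu(3Q_0).\qedhere
\]
\end{proof}

\section{Estimates for truncations}\label{sect:trunc}

The following notion is convenient because it survives rescaling and extension by zero.

\begin{definition}
Let $U$ be open and let $\mu$ be a finite signed measure on $U$. A pair $(u,\sigma)$ is a \emph{$K$-solution} in $U$ with datum $\mu$ if $u\in W^{1,\px}(U)$, the \emph{flux} $\sigma:U\to\Rn$ is measurable,
\[
\sigma\cdot\nabla u\ge K^{-1}|\nabla u|^{p(x)}\quad\text{and}\quad|\sigma|\le K|\nabla u|^{p(x)-1}\quad\text{a.e.,}
\]
and $-\dive\sigma=\mu$ in the sense of distributions.
\end{definition}

Since $\sigma\in L^{p'(\cdot)}(U)$, mollification shows that
\begin{equation}\label{eq:test}
\Big|\int\sigma\cdot\nabla\phi\,dx\Big|\le|\mu|(V)\,\|\phi\|_\infty
\end{equation}
for every bounded $\phi\in W^{1,\px}(U)$ with compact support in an open set $V\subset U$.

Fix $p_0\in(1,\infty)$. As $p_0<1+n'(p_0-1)$, we can choose $\alpha\in(0,1)$ and $1<p_1<p_0<p_2$, depending only on $n$ and $p_0$, such that
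\begin{equation}\label{eq:alpha}
(1+\alpha)p_2\le1+n'(p_1-1).
\end{equation}

\begin{lemma}\label{lem:levels}
Let $D$ be an open cube in which $p_1\le p\le p_2$. For $v\in W^{1,\px}(D)$ set $I(k):=1+\int_D|\nabla T_kv|^{p(x)}\,dx$. Suppose that $I(k)\le Mk$ for $k\ge1$, and that for some $k_0\ge1$ both $\{v\le k_0/2\}$ and $\{v\ge-k_0/2\}$ have measure at least $|D|/M$. Then, for $k\ge k_0$,
\[
|\{|v|>k\}|\lesssim k^{-n'(p_1-1)}\quad\text{and}\quad
\int_{\{k<|v|\le2k\}}|\nabla v|^{p(x)-1}\,dx\lesssim k^{-1-\alpha}I(2k).
\]
\end{lemma}

\begin{proof}
The function $z:=T_kv^+-T_{k/2}v^+$ vanishes on a fixed portion of $D$, so the Sobolev--Poincar\'e inequality gives $\|z\|_{n'p_1}\lesssim\|\nabla z\|_{p_1}\lesssim I(k)^{1/p_1}$. Moreover, $z=k/2$ on $\{v>k\}$. The same applies to $-v$, and therefore
\[
|\{|v|>k\}|\lesssim\big(I(k)k^{-p_1}\big)^{n'}\lesssim I(k)\,k^{-1-n'(p_1-1)}.
\]
This implies the first claim. For $t\ge0$ and $\Lambda\ge1$ we have $t^{p(x)-1}\le\Lambda^{-1}t^{p(x)}+\Lambda^{p_2-1}$. With $\Lambda:=k^{1+\alpha}$, the integral in the second claim is thus at most
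\[
k^{-1-\alpha}I(2k)+k^{(1+\alpha)(p_2-1)}|\{|v|>k\}|.
\]
By \eqref{eq:alpha}, the last term is $\lesssim k^{-1-\alpha}I(k)$.
\end{proof}

In the rest of this section $Q$ is the unit cube centered at the origin. Let $\delta\in(0,1]$. We call a $K$-solution $(v,\sigma)$ in $5Q$ \emph{$\delta$-normalized} if $p_1\le p\le p_2$ in $5Q$, zero is a median of $v$ on $Q$, and
\[
\int_{5Q}|\sigma|\,dx\le2^n,\qquad|\mu|(5Q)\le2^n\delta.
\]
Testing the equation shows that the energy of $T_kv$ grows at most linearly in $k$. The point of the next result is that the slope is of order $\delta$.

\begin{proposition}\label{prop:trunc}
A $\delta$-normalized $K$-solution satisfies, for all $k\ge1$,
\begin{align}
|4Q\cap\{|v|>k\}|&\lesssim k^{-n'(p_1-1)},\label{eq:t1}\\
\int_{4Q\cap\{|v|>k\}}|\sigma|\,dx&\lesssim k^{-\alpha},\label{eq:t2}\\
\int_{4Q}|\nabla T_kv|^{p(x)}\,dx&\lesssim1+\delta k.\label{eq:t3}
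\end{align}
The constants depend only on $n$, $p_0$ and $K$.
\end{proposition}

\begin{proof}
Write $I_a(k):=1+\int_{aQ}|\nabla T_kv|^{p(x)}\,dx$. Let $4\le a<b\le5$, and take $\eta\in C_0^\infty(bQ)$ with $0\le\eta\le1$ and $\eta=1$ in $aQ$. Using $\eta T_kv$ in \eqref{eq:test}, we obtain
\begin{equation}\label{eq:cacc}
I_a(k)\lesssim1+\delta k+\int_{bQ}|\sigma|\min\{|v|,k\}\,dx,
\end{equation}
with a constant depending also on $b-a$. In particular, $I_a(k)\lesssim k$ for each $a<5$. Thus Lemma~\ref{lem:levels} applies in $aQ$ with $k_0=1$. This gives \eqref{eq:t1} and, after summation over the levels $2^ik$, also \eqref{eq:t2}.

Suppose now that $I_b(k)\lesssim k^\tau+\delta k$ for all $k\ge1$, where $\tau\in(0,1]$ and $4<b<5$. Set $\kappa:=\max\{\tau-\alpha/2,0\}$. With $j$ running through $1,2,4,\dots$, Lemma~\ref{lem:levels} yields
\begin{align*}
\int_{bQ}|\sigma|\min\{|v|,k\}\,dx
&\lesssim1+\sum_j\min\{j,k\}\,j^{-1-\alpha}(j^\tau+\delta j)\\
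&\le1+k^\kappa\sum_jj^{\tau-\kappa-\alpha}+\delta k\sum_jj^{-\alpha}
\lesssim k^\kappa+\delta k,
\end{align*}
where we used $\min\{j,k\}\le j^{1-\kappa}k^\kappa$. By \eqref{eq:cacc}, $I_a(k)\lesssim k^\kappa+\delta k$ for $4\le a<b$. Starting from $\tau=1$, we reach \eqref{eq:t3} in $\lceil2/\alpha\rceil$ steps.
\end{proof}

\begin{corollary}\label{cor:split}
There is $C_0=C_0(n,p_0,K)$ with the following property. For every $\epsilon>0$ there is $\delta=\delta(n,p_0,K,\epsilon)$ such that every $\delta$-normalized $K$-solution satisfies $|\sigma|=g+h$ in $3Q$, where $g,h\ge0$,
\[
\int_{3Q}h\,dx\le\epsilon\quad\text{and}\quad\int_{3Q}g^\gamma\,dx\le C_0\quad\text{for }1\le\gamma\le(p^+_{5Q})'.
\]
\end{corollary}

\begin{proof}
Take $k:=1/\delta$ and $g:=|\sigma|\chi_{\{|v|\le k\}}$. Then $g^\gamma\le1+g^{p'(x)}\lesssim1+|\nabla T_kv|^{p(x)}$, so \eqref{eq:t3} gives the bound for $g$. By \eqref{eq:t2}, $\int_{3Q}h\,dx\lesssim\delta^\alpha$.
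\end{proof}

For equations close to the $p_0$-Laplace equation we can take $g$ bounded. The only regularity result we need is the Lipschitz estimate \cite{DiB,Lew}: if $w\in W^{1,p_0}(4Q)$ is a weak solution of $\dive(|\nabla w|^{p_0-2}\nabla w)=0$, then
\begin{equation}\label{eq:lip}
\|\nabla w\|_{L^\infty(3Q)}\le c(n,p_0)\|\nabla w\|_{L^{p_0}(4Q)}.
\end{equation}

\begin{proposition}\label{prop:frozen}
There is $C_*=C_*(n,p_0)$ with the following property. For every $\epsilon>0$ there is $\delta=\delta(n,p_0,\epsilon)\in(0,\frac12]$ such that
\[
\int_{3Q}(|\sigma|-C_*)^+\,dx\le\epsilon
\]
for every $\delta$-normalized $2$-solution with $\sigma=a(x)|\nabla v|^{p(x)-2}\nabla v$, where $|a-1|\le\delta$ and $|p-p_0|\le\delta$ in $5Q$.
\end{proposition}

\begin{proof}
Consider such solutions $(v_j,\sigma_j)$, with coefficients $a_j$, exponents $p_j$ and $\delta_j\to0$. It suffices to show that a subsequence of $(\sigma_j)$ converges in $L^1(3Q)$ to a field bounded by a constant $C_*(n,p_0)$.

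By \eqref{eq:t3}, $(T_kv_j)_j$ is bounded in $W^{1,p_1}(4Q)$ for each $k$. By Rellich's theorem and \eqref{eq:t1}, a subsequence of $(v_j)$ converges a.e.\ in $4Q$ to a finite function $w$. For $1<t<p_0$, lower semicontinuity and \eqref{eq:t3} give
\[
\int_{4Q}|\nabla T_kw|^t\,dx\le|4Q|+\liminf_{j\to\infty}\int_{4Q}|\nabla T_kv_j|^{p_j(x)}\,dx\le c(n,p_0).
\]
Letting $t\to p_0$ and $k\to\infty$ and using the Poincar\'e inequality, we see that $w\in W^{1,p_0}(4Q)$ and $\|\nabla w\|_{p_0}\le c(n,p_0)$.

Next we show that $\nabla v_j\to\nabla w$ in measure, adapting an argument of Boccardo and Murat \cite{BM}. Fix $\eta\in C_0^\infty(4Q)$ with $0\le\eta\le1$. Given $\tau\in(0,1)$, choose $\phi\in C^\infty(\Rn)$ with $\|w-\phi\|_{W^{1,p_0}(4Q)}\le\tau^2$. Set
\[
\zeta_j:=a_j|\nabla\phi|^{p_j-2}\nabla\phi\quad\text{and}\quad W_j:=(\sigma_j-\zeta_j)\cdot(\nabla v_j-\nabla\phi)\ge0.
\]
Using $\eta T_\tau(v_j-\phi)$ in \eqref{eq:test}, we find that
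\[
\int_{\{|v_j-\phi|<\tau\}}\eta W_j\,dx\le c(\eta)\tau-\int\eta\,\zeta_j\cdot\nabla T_\tau(v_j-\phi)\,dx.
\]
Here $\zeta_j\to|\nabla\phi|^{p_0-2}\nabla\phi$ uniformly in $4Q$. Since $\phi$ is bounded in $4Q$, the functions $T_\tau(v_j-\phi)$ are bounded in $W^{1,p_1}(4Q)$ and converge weakly to $T_\tau(w-\phi)$. The limit of the last integral is therefore at most $\|\nabla\phi\|_{p_0}^{p_0-1}\tau^2$ in absolute value. So the upper limit of the left hand side is at most $c(\eta)\tau$, with a new constant independent of $\tau$.

Let $\beta,L>0$. There is $c_0>0$, independent of $j$ and $\tau$, such that $W_j\ge c_0$ wherever $|\nabla\phi|\le L+\beta$ and $|\nabla v_j-\nabla\phi|\ge\beta$. Indeed, $(|\xi|^{t-2}\xi-|\xi_0|^{t-2}\xi_0)\cdot(\xi-\xi_0)$ is continuous in $(t,\xi,\xi_0)$, positive for $\xi\ne\xi_0$, and increasing along rays from $\xi_0$. Consequently
\begin{multline*}
\limsup_{j\to\infty}\big|\{\eta=1,\ |\nabla w|\le L,\ |\nabla v_j-\nabla w|\ge2\beta\}\big|\\
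\le\frac{c(\eta)\tau}{c_0}+|\{|w-\phi|\ge\tau\}|+|\{|\nabla w-\nabla\phi|\ge\beta\}|.
\end{multline*}
The right hand side tends to zero with $\tau$. As $\eta$, $\beta$ and $L$ are arbitrary, the convergence in measure follows.

By \eqref{eq:t3}, the fields $\sigma_j\chi_{\{|v_j|\le k\}}$ are bounded in $L^{p_2'}(4Q)$ for each $k$. Together with \eqref{eq:t2}, this shows that $(\sigma_j)$ is equi-integrable. Hence $\sigma_j\to|\nabla w|^{p_0-2}\nabla w$ in $L^1(4Q)$. The limit is divergence free because $\delta_j\to0$, and \eqref{eq:lip} completes the proof.
\end{proof}

\section{Weak type estimates for the flux}\label{sect:flux}

Let $r\in\Plog$ with $1\le r^-\le r^+<n$, and write
\[
s:=\frac{nr}{n-r}\quad\text{and}\quad q:=s\,(p-1).
\]
Let $(u,\sigma)$ be a $K$-solution with datum $\mu$ in a bounded open set $U$. If $r\equiv1$, we set $d\nu:=dx+d|\mu|$. Otherwise we assume that $d\mu=f\,dx$ and set $d\nu:=(1+|f|^{r(x)})\,dx$. In both cases $|\mu|\le\nu$. Let $M\ge1$ be such that
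\begin{equation}\label{eq:M}
\nu(U)+\int_U\big(|\sigma|+|u|^{p(x)-1}\big)\,dx\le M.
\end{equation}

\begin{theorem}\label{thm:local}
Let $S\subset U$ be compact, and suppose that each $x_0\in S$ satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $q(x_0)\le p(x_0)$;
\item[(B)] $\sigma=|\nabla u|^{p(x)-2}\nabla u$ in $U$, and \eqref{eq:vanishing} holds at $x_0$.
\end{itemize}
Then there is a weak majorant $H\ge1$ on $S$ such that, for a.e.\ $x\in S$,
\begin{equation}\label{eq:pointwise}
|\nabla u(x)|^{q(x)}\lesssim H(x)\quad\text{and}\quad|u(x)|\lesssim\int_0^1\min\{H(x),t^{-n}\}^{\frac1{q(x)}}\,dt.
\end{equation}
The implicit constants, and the bound for $[H]_{\rho,S}$ for each $\rho$, depend on $u$, $\sigma$ and $\mu$ only through $K$ and $M$.
\end{theorem}

We need two lemmas. Fix $x_0\in S$, set $p_0:=p(x_0)$, and let $p_1,p_2$ be as in \eqref{eq:alpha}. Let $Q_0$ be a cube centered at $x_0$, so small that $5Q_0\subset U$, $\ell(Q_0)\le1/M$, and $p_1\le p\le p_2$ in $5Q_0$. For $Q\in\D(Q_0)$ define
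\[
E(Q):=\ell(Q)^{-n}\int_{3Q}|\sigma|\,dx\quad\text{and}\quad F(Q):=\ell(Q)^{1-n}|\mu|(3Q).
\]
Let $E^*(x)$ and $F^*(x)$ be the suprema of these quantities over the cubes in $\D(Q_0)$ that contain $x$. By \eqref{eq:M},
\begin{equation}\label{eq:crude}
\max\{E(Q),F(Q)\}\le\ell(Q)^{-n-1}.
\end{equation}
The first lemma expresses the familiar fact that, at such levels, the variation of a $\log$-H\"older exponent acts as a bounded coefficient (cf.\ \cite{AM}).

\begin{lemma}\label{lem:rescale}
Let $Q\in\D(Q_0)\setminus\{Q_0\}$ have center $z$ and side length $\ell$, let $\bar x\in Q$, and let $c_Q$ be a median of $u$ on $Q$. Suppose that $1\le\lambda\le\ell^{-n-1}$, $E(\widehat Q)\le\lambda$ and $F(\widehat Q)\le\delta\lambda$. Set $\Lambda:=\lambda^{1/(p(\bar x)-1)}$. Then
\[
v(y):=\frac{u(z+\ell y)-c_Q}{\ell\Lambda},\qquad\tilde\sigma(y):=\frac{\sigma(z+\ell y)}\lambda
\]
is a $\delta$-normalized $\tilde K$-solution for the exponent $\tilde p(y):=p(z+\ell y)$, where $\tilde K$ depends only on $n$, $p_0$, $K$ and $c_{\log}(p)$. In case {\rm(B)} we have $\tilde\sigma=a|\nabla v|^{\tilde p-2}\nabla v$, where $a\to1$ and $\tilde p\to p_0$ as $\ell(Q_0)\to0$, uniformly in $y$, $Q$, $\bar x$ and $\lambda$.
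\end{lemma}

\begin{proof}
The bounds for the flux and for the datum follow from $5Q\subset3\widehat Q$ by a change of variables. With $a(y):=\Lambda^{\tilde p(y)-p(\bar x)}$ we have $\tilde\sigma\cdot\nabla v\ge K^{-1}a|\nabla v|^{\tilde p}$ and $|\tilde\sigma|\le Ka|\nabla v|^{\tilde p-1}$, and in case (B) the stated identity holds. The remaining claims follow from
\[
|\log a|\le\frac{n+1}{p_1-1}\,(p^+_{5Q}-p^-_{5Q})\log\frac1\ell.\qedhere
\]
\end{proof}

Let $\gamma:=(p^+_{5Q_0})'$ in case (A), and $\gamma:=s(x_0)$ in case (B). Then $\gamma$ stays in a compact subset of $(1,\infty)$ that does not depend on $Q_0$.

\begin{lemma}\label{lem:goodlambda}
There is a constant $C_1$ with the following property. For every $m\in\mathbb N$ there is $\delta\in(0,1]$ such that, if $Q_0$ is small enough, then
\[
\sum_{i=1}^m2^{i\gamma}|P\cap\{E^*>2^i\lambda\}|\le C_1|P\cap\{E^*>\lambda\}|+m2^{m\gamma}|P\cap\{F^*>\delta\lambda\}|
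\]
for all $P\in\D(Q_0)$ and $\lambda\ge\ell(P)^{-n-1}$. Here $C_1$ is independent of $m$ and $Q_0$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that $2^{m\gamma}\epsilon\le1$ for all possible values of $\gamma$. In case (A) we take $\delta$ from Corollary~\ref{cor:split}, applied with $\tilde K$. In case (B) we take it from Proposition~\ref{prop:frozen}, and we let $Q_0$ be so small that $|a-1|\le\delta$ and $|\tilde p-p_0|\le\delta$ in Lemma~\ref{lem:rescale}.

By \eqref{eq:crude}, $P\cap\{E^*>\lambda\}$ is the disjoint union of maximal dyadic cubes $Q\subsetneq P$ with $E(Q)>\lambda$. Each of them satisfies $E(\widehat Q)\le\lambda$ and $1\le\lambda\le\ell(Q)^{-n-1}$. If $F(\widehat Q)>\delta\lambda$, then $Q\subset\{F^*>\delta\lambda\}$, and the contribution of such cubes is covered by the last term of the claim.

For the other cubes we use Lemma~\ref{lem:rescale}. On the triple of the unit cube we get $|\tilde\sigma|=g+h$ with $\int h\,dy\le\epsilon$ and $\int g^\gamma\,dy\lesssim1$, where the constant is independent of $m$ and $Q_0$; in case (B) we take $g:=\min\{|\tilde\sigma|,C_*\}$. Extend $g$ and $h$ by zero. If $x\in Q$ and $E^*(x)>2^i\lambda$, then by maximality $E(Q')>2^i\lambda$ for some dyadic $Q'$ with $x\in Q'\subset Q$. Since $3Q'\subset3Q$, we have $\M g+\M h\gtrsim2^i$ at the corresponding point $y$. The strong and weak type inequalities for $\M$ give
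\[
\sum_{i=1}^m2^{i\gamma}\frac{|Q\cap\{E^*>2^i\lambda\}|}{|Q|}\lesssim\int(\M g)^\gamma\,dy+2^{m\gamma}\int h\,dy\lesssim1.
\]
It remains to sum over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By compactness and Lemma~\ref{lem:majorant}(b), it suffices to construct $H$ on a cube $Q_0$ around each $x_0\in S$, with $\ell(Q_0)$ depending on the solution only through $K$ and $M$. Fix $m\ge4C_1$ and the corresponding $\delta$. Condition (A) says that $s(x_0)\le p_0'$. So in both cases we may take $Q_0$ so small that Lemma~\ref{lem:goodlambda} applies, $\ell(Q_0)\le\delta$, and
\begin{equation}\label{eq:gamma}
s^+_{5Q_0}\le\gamma+\tfrac1m.
\end{equation}
Let $P\in\D(Q_0)$, $r_P:=r^-_{3P}$ and $t:=s^-_{3P}=nr_P/(n-r_P)$.

We begin with $F^*$. For dyadic $Q\subset P$ we have $F(Q)\lesssim\ell(Q)^{1-n/r_P}\nu(3Q)^{1/r_P}$, by H\"older's inequality if $r_P>1$ and trivially otherwise. Hence $F(Q)^t|Q|\lesssim\nu(3Q)^{t/r_P}\lesssim\nu(3Q)$. By \eqref{eq:crude} and Vitali's covering lemma, applied to the cubes $3Q$,
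\begin{equation}\label{eq:F}
\lambda^t|P\cap\{F^*>\lambda\}|\lesssim\nu(3P)\quad\text{for }\lambda\ge\ell(P)^{-n-1}.
\end{equation}

To estimate $E^*$, set $\lambda_0:=\ell(P)^{-n-2}$ and $d_k:=(2^k\lambda_0)^t|P\cap\{E^*>2^k\lambda_0\}|$ for $k\ge0$. By \eqref{eq:gamma}, $2^{it}\le2\cdot2^{i\gamma}$ for $i\le m$. As $\delta\lambda_0\ge\ell(P)^{-n-1}$, Lemma~\ref{lem:goodlambda} and \eqref{eq:F} yield
\begin{equation}\label{eq:recursion}
d_{k+1}+\dots+d_{k+m}\le2C_1d_k+B,\qquad B:=c\,\nu(3P).
\end{equation}
Since $m\ge4C_1$, one of the terms on the left is at most $\frac12d_k+B$. Thus there are indices $0=k_0<k_1<\dots$ with $k_{j+1}-k_j\le m$ and $d_{k_j}\le2^{-j}d_0+2B$. Using \eqref{eq:recursion} for the indices in between, we get $d_k\lesssim2^{-k/m}d_0+B$ for all $k$. Consequently
\[
\lambda^t|P\cap\{E^*>\lambda\}|\lesssim(\lambda_0/\lambda)^{1/m}\lambda_0^t\,|P|+\nu(3P)\quad\text{for }\lambda\ge\lambda_0.
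\]
If $\lambda\ge\ell(P)^{-N}$ with $N:=(n+2)(1+ms^+)$, the first term on the right is at most $|P|\le\nu(3P)$. By this and \eqref{eq:F}, Proposition~\ref{prop:criterion} applies to $G:=\max\{1,E^*,F^*\}$ and a multiple of $\nu$. Hence $H:=G^{s(\cdot)}$ is a weak majorant on $Q_0$. Since $|\nabla u|^{p(x)-1}\le K|\sigma|\le KE^*$ a.e., the first inequality in \eqref{eq:pointwise} follows.

For the second one, let $x\in Q_0$ be a Lebesgue point of $u$. Let $Q_0\supset Q_1\supset\dots$ be the dyadic cubes containing $x$, with side lengths $\ell_j$, and let $c_j$ be a median of $u$ on $Q_j$. Then $c_j\to u(x)$, and $|c_1|\lesssim1$ by \eqref{eq:M}. For $j\ge1$ we apply Lemma~\ref{lem:rescale} in $Q_j$ with $\bar x=x$, $\delta=1$ and the level
\[
\lambda_j:=\max\{1,E(Q_{j-1}),F(Q_{j-1})\}\le\ell_j^{-n-1}.
\]
By \eqref{eq:t1}, there is $k\lesssim1$ such that $|v|>k$ on less than half of the cube corresponding to $Q_{j+1}$. Therefore
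\[
|c_{j+1}-c_j|\lesssim\ell_j\,\lambda_j^{1/(p(x)-1)}.
\]
Now $G\ge\lambda_j$ in $Q_j$, so $\lambda_j^{s(x)}\le H(x)$. By \eqref{eq:log} we also have $H\gtrsim\lambda_j^{s(x)}$ throughout $Q_j$, and so $[H]_{1,Q_0}\lesssim1$ implies that $\lambda_j^{s(x)}\lesssim\ell_j^{-n}$. Thus
\[
|u(x)|\lesssim1+\sum_{j\ge1}\ell_j\min\{H(x),\ell_j^{-n}\}^{\frac1{q(x)}}\lesssim\int_0^1\min\{H(x),\tau^{-n}\}^{\frac1{q(x)}}\,d\tau.\qedhere
\]
\end{proof}

In case (B) the numbers $C_1$, $m$ and $\delta$ depend only on $n$, $p(x_0)$ and $r(x_0)$. So the proof works as soon as the upper limit in \eqref{eq:vanishing} is below a positive threshold depending on these three quantities.

\begin{corollary}\label{cor:limits}
Suppose that $(u_j,\sigma_j)$ satisfy the assumptions of Theorem~\ref{thm:local} with the same $K$ and $M$, and that $(u_j,\nabla u_j)\to(u,\nabla u)$ a.e. Then \eqref{eq:pointwise} holds for $u$ with some weak majorant $H\ge1$. In particular,
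\[
|\nabla u|\in\wL^{\frac{nr(\cdot)(\px-1)}{n-r(\cdot)}}(S),\qquad\text{and}\qquad u\in\wL^{\frac{nr(\cdot)(\px-1)}{n-\px r(\cdot)}}(S)\quad\text{if }pr<n\text{ in }S.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:majorant}(c), $H:=\liminf_jH_j$ is a weak majorant, and so it is finite a.e. For fixed $x$ we pass to the limit in \eqref{eq:pointwise} along a subsequence with $H_j(x)\to H(x)$. The condition $pr<n$ is equivalent to $q<n$, and then the integral in \eqref{eq:pointwise} is at most $\frac n{n-q}H^{1/q-1/n}$. Since $\frac1q-\frac1n=\frac{n-pr}{nr(p-1)}$, both inclusions follow from Lemma~\ref{lem:majorant}(a).
\end{proof}

These are the exponents of \cite[Section~8]{AHHL}. For $r\equiv1$ the corollary also applies to superharmonic functions. Indeed, if the functions $u_j:=\min\{u,j\}$ are weak supersolutions and $|u|^{\px-1},|\nabla u|^{\px-1}\in L^1_\loc$, then testing with a cut-off function shows that \eqref{eq:M} holds locally, uniformly in $j$.

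\section{An application to the Dirichlet problem}\label{sect:global}

The next lemma turns the interior estimate into a global one. It is in the spirit of Kato's inequality up to the boundary for the Laplacian \cite{BP}.

\begin{lemma}\label{lem:extension}
Let $\A$ satisfy \eqref{eq:A}, let $f\in L^\infty(\Omega)$ with $\|f\|_1\le M_0$, and let $u\in W_0^{1,\px}(\Omega)$ be a weak solution of $-\dive\A(x,\nabla u)=f$. Extend $u$ and $\sigma:=\A(\cdot,\nabla u)$ by zero. Then $(u,\sigma)$ is a $K$-solution in $\Rn$ whose datum has total variation at most $(1+K^2)M_0$. Moreover,
\[
\int_\Rn\big(|\sigma|+|u|^{p(x)-1}\big)\,dx\le c(n,p,K,\Omega,M_0).
\]
\end{lemma}

\begin{proof}
Testing with $T_ku$ gives
\begin{equation}\label{eq:energy}
\int|\nabla T_ku|^{p(x)}\,dx\le KM_0k\quad\text{for all }k>0.
\end{equation}
Let $\phi\in C_0^\infty(\Rn)$ and $\psi_k:=T_k(|u|)/k$. Then $\phi\psi_k\in W_0^{1,\px}(\Omega)$, so
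\[
\Big|\int\psi_k\,\sigma\cdot\nabla\phi\,dx\Big|
\le\|\phi\|_\infty\Big(\|f\|_1+\frac Kk\int|\nabla T_ku|^{p(x)}\,dx\Big)
\le(1+K^2)M_0\|\phi\|_\infty.
\]
As $k\to0$ we have $\psi_k\to\chi_{\{u\ne0\}}$, and $\sigma=0$ a.e.\ in $\{u=0\}$. Hence the same bound holds for $\int\sigma\cdot\nabla\phi\,dx$. The first claim follows from the Riesz representation theorem.

By \eqref{eq:energy} and the Poincar\'e inequality in $W_0^{1,p^-}(\Omega)$, we have $|\{|u|>k\}|\lesssim k^{1-p^-}$ for $k\ge1$. Cover $\overline\Omega$ by finitely many open cubes $D$, in each of which $p_1\le p\le p_2$ for some numbers $p_1,p_2,\alpha$ satisfying \eqref{eq:alpha}. Then Lemma~\ref{lem:levels} applies in $D$ with some $k_0\lesssim1$. Its first estimate bounds $\int_D|u|^{p(x)-1}\,dx$, because $p_2-1<n'(p_1-1)$. Its second estimate, summed over $k=2^ik_0$, bounds the integral of $|\sigma|$ over $D\cap\{|u|>k_0\}$. On the rest of $D$ we use \eqref{eq:energy}.
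\end{proof}

\begin{theorem}\label{thm:global}
Let $\A$ satisfy \eqref{eq:A}, and let $u$ be a SOLA to the Dirichlet problem for $-\dive\A(x,\nabla u)=\mu$ in a bounded open set $\Omega$. Suppose that either
\begin{itemize}
\item[(a)] $p\le n$ in $\Omega$, or
\item[(b)] $\A(x,\xi)=|\xi|^{p(x)-2}\xi$, and \eqref{eq:vanishing} holds at each point of $\overline\Omega\cap\{p>n\}$.
\end{itemize}
Then there is a weak majorant $H\ge1$ on $\Omega$ such that, a.e.\ in $\Omega$,
\[
|\nabla u(x)|^{\frac{n(p(x)-1)}{n-1}}\lesssim H(x)\quad\text{and}\quad|u(x)|\lesssim\int_0^1\max\big\{t,H(x)^{-\frac1n}\big\}^{-\frac{n-1}{p(x)-1}}\,dt.
\]
In particular \eqref{eq:grad} holds, and so does \eqref{eq:sol} if $p^+_\Omega<n$. All bounds depend on $u$ and $\mu$ only through $\sup_j\|f_j\|_1$.
\end{theorem}

\begin{proof}
Let $U$ be a ball containing $S:=\overline\Omega$, and let $r\equiv1$. By Lemma~\ref{lem:extension}, the zero extensions of the approximating solutions satisfy \eqref{eq:M} uniformly. For $r\equiv1$, condition (A) reads $p(x_0)\le n$. Thus Corollary~\ref{cor:limits} applies.
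\end{proof}

This proves Theorem~\ref{thm:main}. The bound for $u$ remains meaningful when $p$ crosses the dimension. For instance, it gives $|u|\lesssim1+\log H$ in $\{p\ge n\}$, so that $u$ is exponentially integrable there.

\section{Sharpness of the conditions on the exponent}\label{sect:examples}

Fix a modulus $\omega$, a number $p_0>1$ and $\epsilon\in(0,p_0-1)$. By concavity, $\omega(R)\min\{1,t/R\}\le\omega(t)$. Hence, for a Lipschitz function $p$ on $\Rn$ and any $R>0$,
\begin{equation}\label{eq:modulus}
|p-p_0|+R|\nabla p|\le A\,\omega(R)\quad\Longrightarrow\quad|p(x)-p(y)|\le2A\,\omega(|x-y|).
\end{equation}

Both examples are sums of pieces with disjoint supports. A \emph{bump} in a ball $B$ is a triple $(p,u,f)$ such that $p-p_0$ and $u$ are Lipschitz with compact support in $B$, $|p-p_0|\le\epsilon$, and $f=-\dive(|\nabla u|^{p(x)-2}\nabla u)$ is bounded. Fix disjoint balls $B_j$ inside a compact subset of $\Omega$. Suppose that each $B_j$ carries a bump $(p_j,u_j,f_j)$ with
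\begin{equation}\label{eq:bumps}
|p_j(x)-p_j(y)|\le c\,\omega(|x-y|)\quad\text{and}\quad\|f_j\|_1\le c\,2^{-j},
\end{equation}
where $c$ is independent of $j$. Then $p:=p_0+\sum(p_j-p_0)$ belongs to $C^\omega$, and $f:=\sum f_j\in L^1(\Omega)$. The partial sums of $u:=\sum u_j$ are Lipschitz and compactly supported, so they lie in $W_0^{1,\px}(\Omega)$. They are weak solutions whose data are the partial sums of $f$. Thus $u$ is a SOLA to \eqref{eq:problem} with $\mu=f$. By translation, it is enough to construct bumps with arbitrarily small support near the origin.

\begin{example}\label{eg:radial}
Suppose that $L_\omega=\infty$. Let $\Theta(t):=\frac{n(t-1)}{n-1}$ or, if $p_0+\epsilon<n$, let $\Theta(t):=\frac{n(t-1)}{n-t}$. We show that \eqref{eq:grad}, respectively \eqref{eq:sol}, can fail.

Given $L>1$ and a small $R>0$, set $\psi(t):=\max\{0,L-|t-L|\}$ and define a radial exponent by
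\[
\Theta(p(x))=\Theta(p_0)\Big(1+\frac{\psi(\log(R/|x|))}{\log(1/R)}\Big).
\]
Then $p=p_0$ outside $\{Re^{-2L}<|x|<R\}$. Since $\Theta'(p_0)>0$, for small $R$ we have $|p-p_0|+R|\nabla p|\le c(L)/\log(1/R)$. As $L_\omega=\infty$, there are arbitrarily small $R$ for which this is at most $\min\{\epsilon,\omega(R)\}$. The exponent is designed so that $\Lambda:=R^{-n/\Theta(p_0)}$ satisfies
\[
\Lambda^{\Theta(p(x))}=|x|^{-n}\quad\text{in }Z:=\{Re^{-L}\le|x|\le R\}.
\]

Choose a non-negative $\eta\in C_0^\infty(0,2R)$ with $\eta=2^{-j}$ on $[Re^{-L},R]$ and $\int|\eta'|\,dt=2^{1-j}$, and let
\[
u(x):=\int_{|x|}^\infty\big(\eta(t)\,t^{1-n}\big)^{\frac1{p(t)-1}}\,dt.
\]
The flux of $u$ is $-\eta(|x|)\,x/|x|^n$. Hence $f=\eta'(|x|)|x|^{1-n}$, and by \eqref{eq:modulus} we have a bump satisfying \eqref{eq:bumps}.

Let $\kappa:=2^{-j/(p_0-\epsilon-1)}$. For the first choice of $\Theta$ we have $|\nabla u|\ge\kappa\Lambda$ in $Z$. For the second one we have $|x||\nabla u|\ge\kappa\Lambda$ in $Z$, and hence $u\ge\kappa\Lambda$ for $|x|\le R/e$. Write $g$ for $|\nabla u|$ or $u$, respectively, and put $\lambda:=\kappa\Lambda/2$. Then
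\[
\int_{\{g>\lambda\}}\lambda^{\Theta(p(x))}\,dx\ge\Big(\frac\kappa2\Big)^{\Theta(p_0+\epsilon)}\int_{\{Re^{-L}<|x|<R/e\}}\frac{dx}{|x|^n}=c_j\,(L-1),
\]
where $c_j>0$ does not depend on $L$ or $R$. We choose first $L$, so that this is at least $j$, and then $R$. The sum of the resulting bumps violates the inclusion in question.
\end{example}

The second example is not radial. For equations with a measurable scalar coefficient, the gain in integrability of the gradient can be arbitrarily small. This was shown by means of staircase laminates in \cite{Far,AFS} for $p=2$, and by Baroni \cite[Proposition~1.4]{Bar} for all constant $p$. We follow the same two-step staircase, and the gluing of finite stages is also taken from \cite{Far,Bar}. However, we must absorb the coefficient into a continuous exponent. For this we need smooth exact solutions with control of the length scales, which we now construct.

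Let $J:=(-1,1)^n$. A \emph{cell of type $(\Lambda,\Gamma,\theta)$} is a pair $v,b\in C^\infty(\Rn)$ such that
\begin{itemize}
\item $b>0$, $\partial_1v>0$ and $\dive(b\nabla v)=0$;
\item $v=x_1$ and $b=1$ outside a compact subset of $J$;
\item $\nabla v=\Lambda e_1$ and $b\nabla v=\Gamma e_1$ in finitely many disjoint congruent open cubes in $J$, the \emph{core cubes}, of total measure at least $\theta|J|$.
\end{itemize}
Another cell $(\bar v,\bar b)$, of type $(\bar\Lambda,\bar\Gamma,\bar\theta)$, can be \emph{inserted} into $(v,b)$: in each core cube $z+\ell J$ we replace $v$ and $b$ by
\[
v(z)+\Lambda\ell\,\bar v\Big(\frac{x-z}\ell\Big)\quad\text{and}\quad\frac\Gamma\Lambda\,\bar b\Big(\frac{x-z}\ell\Big).
\]
Nothing changes near the boundaries of these cubes, so the result is a cell of type $(\Lambda\bar\Lambda,\Gamma\bar\Gamma,\theta\bar\theta)$.

\begin{lemma}\label{lem:cell}
There is $c=c(n)>0$ such that a cell of type $(\Lambda,\Gamma,\frac c{\Lambda\Gamma})$ exists for all $\Lambda,\Gamma\ge1$.
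\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. Suppose that $v$ is smooth and odd in $x_1$, that $\partial_1v>0$, and that $v=x_1$ outside $[-t,t]^n$ for some $t<1$. We claim that $v$ has a companion $b$ with the first two properties of a cell. The integral curves of $\nabla v$ are the graphs $x'=X(x_1)$ with $dX/dx_1=\nabla_{x'}v/\partial_1v$, and they foliate $\Rn$ smoothly. The right hand side is odd in $x_1$, so every $X$ is even by uniqueness. Along these curves the equation $\dive(b\nabla v)=0$ reads
\[
\frac d{dx_1}\log b=-\frac{\Delta v}{\partial_1v}.
\]
We solve it with $b=1$ for $x_1\le-t$, which determines $b$ uniquely on each curve. The right hand side is odd along the curve, so $b=1$ also for $x_1\ge t$. For $x'\notin[-t,t]^{n-1}$ the curves are lines on which $b=1$. This proves the claim.

Let $h$ be smooth and odd, with $h'>0$, $h(t)=\Lambda t$ for $|t|\le\frac1{4\Lambda}$, and $h(t)=t$ for $|t|\ge\frac12$. In any dimension $d$, let $\zeta\in C_0^\infty((-1,1)^d)$ denote an even function with $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]^d$. We apply the claim to
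\[
v(x):=x_1+\zeta(x')\,(h(x_1)-x_1).
\]
For $x'\in(-\frac12,\frac12)^{n-1}$ we have $v=h(x_1)$, and so $b=1/h'(x_1)$. Thus $\nabla v=\Lambda e_1$ and $b\nabla v=e_1$ in a box of measure $\frac1{2\Lambda}$. Filling at least half of the box with congruent cubes, we get a cell of type $(\Lambda,1,c/\Lambda)$.

Next we carry out this construction in the plane, with $\Gamma$ in place of $\Lambda$ and with the two variables interchanged. We obtain functions $\psi$ and $\beta>0$, both even in $x_1$, with $\partial_2\psi>0$ and $\dive(\beta\nabla\psi)=0$. They satisfy $\psi=x_2$ and $\beta=1$ outside a compact square in $(-1,1)^2$, and $\nabla\psi=\Gamma e_2$ and $\beta=1/\Gamma$ in a rectangle $Y$ of area $\frac1{2\Gamma}$. Define the conjugate function $w$ by
\[
\nabla w=\beta\,(\partial_2\psi,-\partial_1\psi),\qquad w(0)=0.
\]
Then $w$ is odd in $x_1$, $\partial_1w>0$, and $w=x_1$ outside the square. Moreover, $\dive(\beta^{-1}\nabla w)=0$, and in $Y$ we have $\nabla w=e_1$ and $\beta^{-1}\nabla w=\Gamma e_1$. If $n=2$, then $(w,\beta^{-1})$ is a cell of type $(1,\Gamma,c/\Gamma)$. If $n>2$, we write $x=(x_1,x_2,x'')$ and apply the claim to $x_1+\zeta(x'')(w(x_1,x_2)-x_1)$. For $x''\in(-\frac12,\frac12)^{n-2}$ the variable $x''$ is constant along the integral curves, so $b=\beta^{-1}$ there by uniqueness. Again we get a cell of type $(1,\Gamma,c/\Gamma)$.

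Inserting the second cell into the first proves the lemma.
\end{proof}

\begin{example}\label{eg:cells}
Suppose that $L_\omega>0$, and let $\bar q>p_0$ and $r\in[1,n)$ be constants. We construct $p\in C^\omega$ with $|p-p_0|\le\epsilon$ and a SOLA with datum $f\in L^r(\Omega)$ such that $|\nabla u|\notin L^{\bar q}(\Omega)$.

By Lemma~\ref{lem:cell} there is a cell $(v_1,b_1)$ of type $(\Lambda,\Lambda^{p_0-1},c\Lambda^{-p_0})$. We fix $\Lambda>1$ with $c\Lambda^{\bar q-p_0}\ge2$. Let the core cubes be translates of $\ell J$, where $\ell<1$. Define $(v_{k+1},b_{k+1})$ by inserting $(v_1,b_1)$ into $(v_k,b_k)$. Then
\[
\int_J|\nabla v_k|^{\bar q}\,dx\ge2^k.
\]
Set $a_k:=b_k|\nabla v_k|^{2-p_0}$. In a core cube $z+\ell^kJ$ of $(v_k,b_k)$ we have $\nabla v_{k+1}(x)=\Lambda^k\nabla v_1(y)$ and $a_{k+1}(x)=a_1(y)$, where $y=(x-z)/\ell^k$. By induction, with constants independent of $k$,
\begin{equation}\label{eq:cells}
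|\log a_k|\lesssim1,\qquad|\nabla v_k|\gtrsim1,\qquad|\nabla\log a_k|+\big|\nabla\log|\nabla v_k|\big|\lesssim\ell^{-k}.
\end{equation}

We also need $V\in C_0^1(\Rn)$ such that $\nabla V=e_1$ in $J$ and $f_0:=-\dive(|\nabla V|^{p_0-2}\nabla V)$ is bounded. Let $\Phi$ be positively homogeneous of degree one, smooth and positive away from the origin, and equal to $-x_1$ in an open cone. Let $\eta\in C_0^\infty(0,\infty)$ be non-negative with $\eta=1$ on $[1,2]$. The function $\int_{\Phi(x)}^\infty\eta^{1/(p_0-1)}\,dt$ has the smooth flux $-\eta(\Phi)|\nabla\Phi|^{p_0-2}\nabla\Phi$, and its gradient is $e_1$ in an open set. A translation and a rescaling give $V$.

Fix $\tau>0$ with $\tau(p_0-1)<\frac nr-1$. For small $R>0$ let $k:=\lceil(n+1)\log_2\frac1R\rceil$. Then $R\ell^k\ge R^N$ for some $N$ independent of $R$. With $y:=x/R$, define
\[
u(x):=R^{1-\tau}\big(V(y)+v_k(y)-y_1\big),\qquad
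p(x):=p_0+\frac{\log a_k(y)}{\log\big(R^{-\tau}|\nabla v_k(y)|\big)}.
\]
By \eqref{eq:cells}, the denominator is at least $\frac\tau2\log\frac1R$ for small $R$, and
\begin{equation}\label{eq:p}
|p-p_0|+R^N|\nabla p|\lesssim\frac1{\log(1/R)}.
\end{equation}
For $y\in J$ the denominator equals $\log|\nabla u(x)|$, so that $|\nabla u|^{p(x)-p_0}=a_k(y)$ and
\[
|\nabla u|^{p(x)-2}\nabla u=R^{-\tau(p_0-1)}\,b_k(y)\nabla v_k(y).
\]
This field is divergence free. For $y$ outside a compact subset of $J$ we have $p=p_0$ and $u=R^{1-\tau}V(y)$. Hence $(p,u,f)$ is a bump with $f(x)=R^{-1-\tau(p_0-1)}f_0(y)$. As $R\to0$,
\[
\|f\|_r=R^{\frac nr-1-\tau(p_0-1)}\|f_0\|_r\to0\quad\text{and}\quad\int|\nabla u|^{\bar q}\,dx\ge R^n2^k\ge\frac1R\to\infty.
\]
Since $L_\omega>0$, we have $1/\log(1/R)\lesssim\omega(R^N)$ along a sequence of radii tending to zero. By \eqref{eq:modulus} and \eqref{eq:p}, a subsequence gives bumps that satisfy \eqref{eq:bumps} and $\|f_j\|_r\le2^{-j}$. Their sum has the required properties.
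\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
If $L_\omega<\infty$, every bounded $p\in C^\omega$ is $\log$-H\"older continuous. If $L_\omega=0$, it also satisfies \eqref{eq:vanishing} everywhere. So (b) implies \eqref{eq:grad}, and \eqref{eq:sol} when $b<n$, by Theorem~\ref{thm:main}.

Suppose that (b) fails. If $L_\omega=\infty$, we use Example~\ref{eg:radial} with $[p_0-\epsilon,p_0+\epsilon]\subset[a,b]$. Otherwise $L_\omega>0$ and $b>n$, and we choose $p_0\in(a,b)$ with $p_0>n$. Then $p_0<n'(p_0-1)$, so for small $\epsilon$ there is $\bar q$ with $p_0<\bar q<n'(p_0-\epsilon-1)$. For such $\bar q$, \eqref{eq:grad} implies $|\nabla u|\in L^{\bar q}(\Omega)$. Hence \eqref{eq:grad} fails in Example~\ref{eg:cells}.
\end{proof}

The same argument shows that condition (A) in Theorem~\ref{thm:local} is sharp for every constant $r\in[1,n)$. Whenever $\frac{nr(p_0-1)}{n-r}>p_0$, Example~\ref{eg:cells} with $0<L_\omega<\infty$ gives $\log$-H\"older continuous exponents, arbitrarily close to $p_0$, for which the gradient inclusion of Corollary~\ref{cor:limits} is false.

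\end{document}
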